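\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\Rd}{{\mathbb R^d}}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\tp}{\tilde p}
\newcommand{\tP}{\tilde P}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\allowdisplaybreaks

\title[Heat kernel with negative Hardy potential: a short proof]
{A short proof of the heat kernel estimates for the fractional Laplacian with negative Hardy potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the sharp bounds and the joint continuity of the heat kernel of $\Delta^{\alpha/2}-\lambda|x|^{-\alpha}$ on $\Rd$, for all $0<\alpha<d\wedge2$ and $\lambda>0$. The result is due to Jakubowski and Wang and, independently, to Cho, Kim, Song and Vondra\v{c}ek. Here the upper bound comes from a single contraction inequality for the ratio of the perturbed kernel to the free one. The lower bound is then deduced from the upper bound, with no division into cases.
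\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $d\ge1$ and numbers $0<\delta<\alpha<d\wedge2$. Write $\Delta^{\alpha/2}=-(-\Delta)^{\alpha/2}$. This note concerns the Schr\"odinger operator
\begin{equation}\label{e:op}
\mathcal L=\Delta^{\alpha/2}-V,\qquad V(x)=-\kappa_\delta|x|^{-\alpha},\qquad
\kappa_\delta=\frac{2^\alpha\Gamma(\frac{\alpha-\delta}{2})\Gamma(\frac{d+\delta}{2})}
{\Gamma(-\frac{\delta}{2})\Gamma(\frac{d+\delta-\alpha}{2})},
\end{equation}
on $\Rd$. The constant $\kappa_\delta$ is negative, so $V>0$. It is continuous in $\delta$ and tends to $0$ and $-\infty$ at the two ends of $(0,\alpha)$, so every negative Hardy potential is covered. The heat kernel of $\mathcal L$ is the density of its Feynman--Kac semigroup, recalled in Subsection~\ref{s:FK}. We give a new proof of the following result.

\begin{theorem}[{\cite[Theorem 1.1]{JW}}]\label{th:main}
The operator $\mathcal L$ has a heat kernel $\tp(t,x,y)$ that is jointly continuous on $(0,\infty)\times\Rd\times\Rd$. For all $t>0$ and $x,y\in\Rd$,
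\begin{equation}\label{e:main}
\tp(t,x,y)\approx\Big(1\wedge\frac{|x|}{t^{1/\alpha}}\Big)^{\delta}
\Big(1\wedge\frac{|y|}{t^{1/\alpha}}\Big)^{\delta}
\Big(t^{-d/\alpha}\wedge\frac{t}{|x-y|^{d+\alpha}}\Big).
\end{equation}
\end{theorem}

The last factor in \eqref{e:main} is comparable to the heat kernel $p(t,x,y)$ of $\Delta^{\alpha/2}$. The theorem therefore describes the ratio $\tp/p$, and we work with this ratio directly.

For $\alpha=2$, the heat equation with a Hardy potential goes back to Baras and Goldstein \cite{BG}, and sharp kernel bounds can be found in Milman and Semenov \cite{MS}. For $\alpha<2$, positive Hardy potentials were treated by Bogdan, Grzywny, Jakubowski and Pilarczyk \cite{BGJP}.

We know of two proofs for negative potentials. Cho, Kim, Song and Vondra\v{c}ek \cite{CKSV} work in a much more general setting. They use the parabolic Harnack inequality, factorize the kernel in terms of survival probabilities, and estimate these with barrier functions; see \cite{SWW} for an extension. The proof of Jakubowski and Wang \cite{JW} is the closest to ours. It rests on the invariance of the function $|x|^\delta$. Its upper bound takes two separate iterations, one for the total mass of $\tp$ and one for the decay off the diagonal. Its lower bound uses an estimate of the first perturbation term and an exponential inequality derived from Bernstein's theorem, and then joins several regions of $(x,y)$. Bogdan, Jakubowski and Merz \cite{BJM} carried the methods of \cite{BGJP,JW} over to subordinated Bessel kernels. Recently, Jakubowski and Szczypkowski \cite{JS} gave general criteria that simplify the proof of invariance.

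The main simplification here is in the upper bound. Put $W(x)=\sup_y\tp(1,x,y)/p(1,x,y)$. One use of the Chapman--Kolmogorov equation, at a small time $s$, gives
\begin{equation}\label{e:idea}
W(x)\le C_s|x|^\delta+Cs\,W(s^{-1/\alpha}x),
\end{equation}
with $C$ independent of $s$. The factor $s$ comes from the time weights in the 3P inequality, which are usually discarded. Rescaling $|x|^\delta$ costs only $s^{-\delta/\alpha}$, and $\delta<\alpha$. So the last term of \eqref{e:idea} can be absorbed, and the upper bound follows in all regions at once. No preliminary bound on the mass is needed. For the lower bound we show that a fixed fraction of the expected mass of $\tp(1,x,\cdot)$ lies near $x$ and away from the origin. This holds uniformly in $x$, so one formula handles all pairs $(x,y)$.

Several ingredients are borrowed. The invariance of $|x|^\delta$ and the idea of letting an estimate improve itself under scaling are from \cite{JW}. So is the plan of deriving the lower bound from the upper bound and a threefold convolution, which is used there for bounded $x$ and $y$. The 3P inequality is from \cite{BJ}, and a version with time weights occurs inside its proof in \cite[Subsection 2.3]{CKSV}. The exponential lower bound for Schr\"odinger kernels is well known (see \cite[Section 6]{BHJ}); for bridges it is just Jensen's inequality. The Fourier computation of the Hardy constant is classical (cf.\ \cite{FLS}), as is the smoothing argument for continuity (cf.\ \cite[Chapter 3]{CZ}). All of these are proved below. We quote only the standard properties of $p$ and the existence of stable bridges.

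Section~2 defines $\tp$ and proves the invariance. Section~3 contains the upper bound, the lower bound and the continuity, in that order.

Positive constants $c,C$ depend only on $d,\alpha,\delta$ and may change from line to line. The notation $f\approx g$ means $cg\le f\le Cg$. We use $\wedge$ and $\vee$ for minimum and maximum, and $B(x,r)$ for the open ball. Integrals with no domain are over $\Rd$. Finally,
\[
h(x)=|x|^\delta,\qquad H(x)=1\wedge|x|^\delta .
\]

\section{Preliminary estimates}

\subsection{The stable kernel}
Let $(X_t,\Pp^x)$ be the isotropic $\alpha$-stable process, with transition density $p$ and semigroup $P_tf(x)=\int p(t,x,y)f(y)\,dy$. Thus $P_t$ multiplies $x\mapsto\cos(x\cdot\xi)$ by $e^{-t|\xi|^\alpha}$. The kernel $p$ is continuous and symmetric, and it depends only on $t$ and $x-y$. It satisfies $p(t,x,y)=t^{-d/\alpha}p(1,t^{-1/\alpha}x,t^{-1/\alpha}y)$ and, by \cite{BlG},
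\begin{equation}\label{e:p}
p(t,x,y)\approx\frac{t}{(t^{1/\alpha}+|x-y|)^{d+\alpha}}
\approx t^{-d/\alpha}\wedge\frac{t}{|x-y|^{d+\alpha}}.
\end{equation}

\begin{lemma}
There is $C_0\ge1$ such that, for $0<s<t$ and $x,y,z\in\Rd$,
\begin{equation}\label{e:3P}
\frac{p(s,x,z)\,p(t-s,z,y)}{p(t,x,y)}\le C_0\Big(p(s,x,z)+\frac st\,p(t-s,z,y)\Big).
\end{equation}
Moreover,
\begin{equation}\label{e:PV}
P_sV(x)\le C|x|^{-\alpha},\qquad s>0,\ x\ne0 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{e:p}, $t/p(t,x,y)\approx t^{1+d/\alpha}+|x-y|^{d+\alpha}$. The triangle inequality then gives
\[
\frac{t}{p(t,x,y)}\le C_0\Big(\frac{t-s}{p(t-s,z,y)}+\frac{s}{p(s,x,z)}\Big).
\]
Multiplying by $p(s,x,z)p(t-s,z,y)/t$ yields \eqref{e:3P}. Next, \eqref{e:p} gives $p(s,x,z)\le C|x-z|^{-d}$. Since $\alpha<d$,
\[
P_sV(x)\le V(x/2)+C|x|^{-d}\int_{B(0,|x|/2)}V(z)\,dz\le C|x|^{-\alpha}.\qedhere
\]
\end{proof}

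\subsection{The Feynman--Kac kernel}\label{s:FK}
Put $A_t=\int_0^tV(X_s)\,ds$. As in \cite{JW}, the semigroup of $\mathcal L$ is
\[
\tP_tf(x)=\Ee^x\big[e^{-A_t}f(X_t)\big],\quad x\ne0,\qquad\qquad \tP_tf(0)=0 .
\]
Let $\Pp^t_{x,y}$ be the law of the stable bridge from $x$ to $y$ in time $t$ (see \cite{FPY}). It is the law on c\`adl\`ag paths under which $(X_{t_1},\dots,X_{t_n})$, for $0<t_1<\dots<t_n<t$, has density
\[
\frac{p(t_1,x,z_1)\,p(t_2-t_1,z_1,z_2)\cdots p(t-t_n,z_n,y)}{p(t,x,y)} .
\]
Define
\[
\tp(t,x,y)=p(t,x,y)\,\Ee^t_{x,y}\big[e^{-A_t}\big],\qquad x,y\ne0,
\]
and $\tp(t,x,y)=0$ if $x=0$ or $y=0$. The bridge is the process conditioned on $X_t=y$, so $\tP_tf(x)=\int\tp(t,x,y)f(y)\,dy$. Thus $\tp$ is a heat kernel of $\mathcal L$.

The formula for the densities shows that a reversed bridge and a rescaled bridge are again bridges. It also shows that, given $X_s$, the pieces before and after time $s$ are independent bridges. Since $V(t^{-1/\alpha}x)=tV(x)$, we obtain for all $s,t>0$ and $x,y\in\Rd$
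\begin{gather}
0\le\tp(t,x,y)=\tp(t,y,x)\le p(t,x,y),\label{e:sym}\\
\tp(t,x,y)=t^{-d/\alpha}\,\tp(1,t^{-1/\alpha}x,t^{-1/\alpha}y),\label{e:scal}\\
\tp(s+t,x,y)=\int\tp(s,x,z)\,\tp(t,z,y)\,dz .\label{e:CK}
\end{gather}

\begin{lemma}
For $t>0$, $x,y\ne0$ and Borel $f\ge0$,
\begin{gather}
\tp(t,x,y)\ge p(t,x,y)\exp\big(-Ct(|x|^{-\alpha}+|y|^{-\alpha})\big),\label{e:int}\\
1-\tP_t1(x)\le Ct|x|^{-\alpha},\label{e:loss}\\
P_tf(x)=\tP_tf(x)+\int_0^t\tP_s(VP_{t-s}f)(x)\,ds .\label{e:Duh}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{e:3P} and \eqref{e:PV},
\[
\Ee^t_{x,y}A_t\le C_0\int_0^t\big(P_sV(x)+P_{t-s}V(y)\big)\,ds\le Ct(|x|^{-\alpha}+|y|^{-\alpha}),
\]
so \eqref{e:int} follows from Jensen's inequality. By \eqref{e:PV} we also have $\Ee^xA_t\le Ct|x|^{-\alpha}$. This gives \eqref{e:loss}, because $1-e^{-A_t}\le A_t$. It also shows that $A_t<\infty$ $\Pp^x$-almost surely, whence $1=e^{-A_t}+\int_0^te^{-A_s}V(X_s)\,ds$. Multiplying by $f(X_t)$ and using the Markov property, we get \eqref{e:Duh}.
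\end{proof}

\subsection{The invariant function}
The exact value of $\kappa_\delta$ is used only in the next statement. It is part of \cite[Theorem 2.4]{JW}; see also \cite{JS}.

\begin{prop}\label{p:inv}
$\tP_th=h$ for every $t>0$.
\end{prop}

\begin{proof}
Let $a(\gamma)=2^{-\gamma}\pi^{-d/2}\,\Gamma(\frac{d-\gamma}2)/\Gamma(\frac\gamma2)$, so that $\kappa_\delta=a(-\delta)/a(\alpha-\delta)$. We use the classical Fourier representations
\begin{align}
h(x)&=a(-\delta)\int\big(\cos(x\cdot\xi)-1\big)|\xi|^{-d-\delta}\,d\xi,\label{e:F1}\\
P_s(|\cdot|^{-\gamma})(x)&=a(\gamma)\int e^{-s|\xi|^\alpha}\cos(x\cdot\xi)\,|\xi|^{\gamma-d}\,d\xi,
\qquad 0<\gamma<d.\label{e:F2}
\end{align}
(To check them, write $e^{-u|x|^2}=(4\pi u)^{-d/2}\int e^{-|\xi|^2/(4u)}\cos(x\cdot\xi)\,d\xi$. For \eqref{e:F1}, subtract $1$ and integrate against $u^{-\delta/2-1}du/\Gamma(-\frac\delta2)$ over $(0,\infty)$. For \eqref{e:F2}, apply $P_s$ and integrate against $u^{\gamma/2-1}du/\Gamma(\frac\gamma2)$.)

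Apply $P_t$ to \eqref{e:F1}, whose integrand has constant sign. Then use \eqref{e:F2} with $\gamma=\alpha-\delta$. This gives
\begin{equation}\label{e:Dyn}
\begin{split}
P_th(x)-h(x)&=a(-\delta)\int\big(e^{-t|\xi|^\alpha}-1\big)\cos(x\cdot\xi)\,|\xi|^{-d-\delta}\,d\xi\\
&=-a(-\delta)\int_0^t\!\!\int e^{-u|\xi|^\alpha}\cos(x\cdot\xi)\,|\xi|^{\alpha-\delta-d}\,d\xi\,du\\
&=\int_0^tP_u(Vh)(x)\,du .
\end{split}
\end{equation}
The integrals converge absolutely because $0<\delta<\alpha$.

The claim is trivial at $x=0$. At $x\neq0$, take $f=h$ in \eqref{e:Duh} and expand $P_{t-s}h$ by \eqref{e:Dyn}. Tonelli's theorem, followed by \eqref{e:Duh} with $f=Vh$, gives
\[
P_th-\tP_th=\int_0^t\Big[\tP_u(Vh)+\int_0^u\tP_s\big(VP_{u-s}(Vh)\big)\,ds\Big]du
=\int_0^tP_u(Vh)\,du .
\]
By \eqref{e:Dyn}, the right-hand side equals $P_th-h$, and $P_th$ is finite.
\end{proof}

\section{Two-sided estimates and joint continuity}

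For each fixed $b>0$, the functions $H(bx)$ and $H(x)$ are comparable. By \eqref{e:p} and \eqref{e:scal}, it is therefore enough to prove each half of
\[
\tp(t,x,y)\approx H(x)H(y)\,p(t,x,y)
\]
for one value of $t$. We take $t=2$ for the upper bound and $t=3$ for the lower bound.

\subsection{Upper bound}

\begin{theorem}\label{t:UB}
For all $x,y\in\Rd$,
\begin{align}
\tp(1,x,y)&\le CH(x)\,p(1,x,y),\label{e:UB1}\\
\tp(2,x,y)&\le CH(x)H(y)\,p(2,x,y).\label{e:UB2}
\end{align}
\end{theorem}

\begin{proof}
Let $W(x)=\sup_y\tp(1,x,y)/p(1,x,y)$, so that $0\le W\le1$. Since $\delta<\alpha$, we can fix $s\in(0,1)$ with $2C_0s\le\frac12s^{\delta/\alpha}$. Then fix $r>0$ so small that $\int_{B(0,r)}p(s,x,z)\,dz\le s$ for all $x$. Write $x'=s^{-1/\alpha}x$. By scaling,
\[
\tp(s,x,z)\le W(x')\,p(s,x,z),\qquad z\in\Rd .
\]
By \eqref{e:CK}, \eqref{e:sym} and \eqref{e:3P},
\begin{align*}
\frac{\tp(1,x,y)}{p(1,x,y)}
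&\le\int\frac{\tp(s,x,z)}{p(s,x,z)}\cdot\frac{p(s,x,z)\,p(1-s,z,y)}{p(1,x,y)}\,dz\\
&\le C_0\int\frac{\tp(s,x,z)}{p(s,x,z)}\big(p(s,x,z)+s\,p(1-s,z,y)\big)\,dz\\
&\le C_0\tP_s1(x)+C_0s\,W(x').
\end{align*}
Since $1\le r^{-\delta}h+\mathbf 1_{B(0,r)}$, Proposition~\ref{p:inv} and the choice of $r$ give
\[
\tP_s1(x)\le r^{-\delta}h(x)+s\,W(x').
\]
With $M=C_0r^{-\delta}$, we arrive at
\begin{equation}\label{e:contr}
W(x)\le Mh(x)+\tfrac12s^{\delta/\alpha}\,W(x').
\end{equation}

For $\eps>0$, the number $K=\sup_xW(x)/(h(x)+\eps)$ is finite. As $s^{\delta/\alpha}h(x')=h(x)$, inequality \eqref{e:contr} gives $W\le(M+K/2)(h+\eps)$. Hence $K\le2M$. Letting $\eps\to0$, we get $W\le2Mh$, which together with $W\le1$ proves \eqref{e:UB1}.

Finally, \eqref{e:CK}, symmetry and \eqref{e:UB1} give
\[
\tp(2,x,y)=\int\tp(1,x,z)\,\tp(1,y,z)\,dz\le CH(x)H(y)\,p(2,x,y).\qedhere
\]
\end{proof}

\subsection{Lower bound}

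\begin{theorem}\label{t:LB}
For all $x,y\in\Rd$, we have $\tp(3,x,y)\ge cH(x)H(y)\,p(3,x,y)$.
\end{theorem}

\begin{proof}
For $R\ge1$ let $D_x=\{z:\ |z|\ge1/R,\ |z-x|\le R\}$. Divide the identity $h(x)=\tP_1h(x)$ by $(1\vee|x|)^\delta$ and use $|z|\le(1\vee|x|)(1+|z-x|)$. Then apply \eqref{e:UB1} and \eqref{e:p} outside $D_x$. This gives
\begin{align*}
H(x)&\le\int\tp(1,x,z)\,(1+|z-x|)^\delta\,dz\\
&\le(1+R)^\delta\int_{D_x}\tp(1,x,z)\,dz+CH(x)\int_{D_x^c}(1+|z-x|)^{\delta-d-\alpha}\,dz .
\end{align*}
The last integral is at most $C(R^{-d}+R^{\delta-\alpha})$, uniformly in $x$. Fix $R$ so large that the second term is at most $H(x)/2$. Then
\begin{equation}\label{e:mass}
\int_{D_x}\tp(1,x,z)\,dz\ge cH(x),\qquad x\in\Rd .
\end{equation}
If $z\in D_x$ and $w\in D_y$, then $|z|\wedge|w|\ge1/R$ and $|z-w|\le|x-y|+2R$. So \eqref{e:int} and \eqref{e:p} give $\tp(1,z,w)\ge c\,p(3,x,y)$. By \eqref{e:CK}, symmetry and \eqref{e:mass},
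\begin{align*}
\tp(3,x,y)&\ge\int_{D_x}\int_{D_y}\tp(1,x,z)\,\tp(1,z,w)\,\tp(1,w,y)\,dw\,dz\\
&\ge cH(x)H(y)\,p(3,x,y).\qedhere
\end{align*}
\end{proof}

Theorems~\ref{t:UB} and~\ref{t:LB} establish \eqref{e:main}.

\subsection{Joint continuity}

\begin{theorem}\label{t:cont}
The kernel $\tp$ is continuous on $(0,\infty)\times\Rd\times\Rd$.
\end{theorem}

\begin{proof}
By \eqref{e:scal}, it suffices to consider $\tp(1,\cdot,\cdot)$. For $0<\eps<1/4$ put
\[
u_\eps(x,y)=\iint p(\eps,x,z)\,\tp(1-2\eps,z,w)\,p(\eps,w,y)\,dz\,dw .
\]
The middle factor is bounded by a constant independent of $\eps$. Thus $u_\eps$ is the convolution on $\mathbb R^{2d}$ of a bounded function with an integrable one, and so it is continuous. Replacing the two outer factors $p$ by $\tp$ turns $u_\eps(x,y)$ into $\tp(1,x,y)$. Hence \eqref{e:sym} and \eqref{e:loss} give, for $x,y\ne0$,
\[
0\le u_\eps(x,y)-\tp(1,x,y)\le C\big(1-\tP_\eps1(x)\,\tP_\eps1(y)\big)
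\le C\eps\big(|x|^{-\alpha}+|y|^{-\alpha}\big).
\]
So on $(\Rd\setminus\{0\})^2$ the function $\tp(1,\cdot,\cdot)$ is a locally uniform limit of continuous functions. At points with $x=0$ or $y=0$ it vanishes, and it is continuous there because $0\le\tp(1,x,y)\le CH(x)H(y)$ by \eqref{e:main}.
\end{proof}

This completes the proof of Theorem~\ref{th:main}.

\end{document}
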